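# Redividing an interval cake: full proportionality with democratic ownership

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segal-Halevi proved that an interval cake can be redivided into connected pieces with democratic ownership and 1/2-proportionality, and asked whether 1/2 can be improved. For positive densities we obtain the optimal constant 1, using polynomially many queries. For arbitrary nonnegative densities we give a polynomial-time algorithm with constant 3/4, and we prove that no constant above 24/25 is possible. This obstruction comes only from the strict inequality in the definition of democratic ownership: with a weak inequality, the constant is 1 for all densities.

## 1. Introduction

### The problem

The cake is an interval, usually $[0,1]$. Each of $n$ agents has a valuation $V_i$, given by a nonnegative integrable density with positive total value. We call $V_i$ *positive* if every interval of positive length has positive value. Valuations are accessed by the usual evaluation and mark queries.

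An *allocation* gives each agent one interval, possibly empty, and these intervals have disjoint interiors. It is *$r$-proportional* if each agent receives at least $r/n$ of her value for the cake. *Proportional* means $1$-proportional.

An old allocation $Z_1,\dots,Z_n$ is given. For a new allocation $X_1,\dots,X_n$, the *loss ratio* of agent $i$ is
$$\rho_i=V_i(Z_i)/V_i(X_i).$$
Following [1], the new allocation has **democratic ownership** if, for every $d\in\{1,\dots,n-1\}$, at least $n-d$ agents have $\rho_i<\lceil n/d\rceil$. Replacing $<$ by $\le$ gives what we call **weak democratic ownership**.

### Previous results

Segal-Halevi [1, Theorem 2] finds a $1/2$-proportional allocation with democratic ownership in time $O(n^2\log n)$. The conference version had constant $1/3$. He asks whether any constant $r>1/2$ is possible, and what the highest one is. I know of no later improvement, even for positive valuations or for weak democratic ownership.

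### New results

We use two stronger ownership conditions:
$$\sum_{i:\ \rho_i\ge2}\lfloor\rho_i\rfloor\le n,\tag{S}$$
$$\sum_i\max(\lceil\rho_i\rceil-1,\,0)\le n-1.\tag{W}$$
For $1\le d<n$, put $K=\lceil n/d\rceil\ge2$. Under (S), at most $n/K\le d$ agents have $\rho_i\ge K$, so (S) implies democratic ownership. Under (W), at most $(n-1)/K<d$ agents have $\rho_i>K$, so (W) implies weak democratic ownership.

**Theorem 1 (full proportionality).**

(a) For positive valuations, there is a proportional allocation satisfying (S), and hence democratic ownership. One can be found with $O(n^4)$ queries.

(b) For arbitrary valuations, there is a proportional allocation satisfying (W), and hence weak democratic ownership. One can be found with $O(n^3)$ queries.

(c) Condition (W) is best possible. Given $\varepsilon>0$ and integers $k_i\ge0$ with $\sum k_i\le n-1$, there is an instance with positive valuations in which every proportional allocation has $\rho_i>k_i+1-\varepsilon$ for all $i$.

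The constant $r=1$ is optimal, as identical valuations show. The existence statements in (a) and (b) hold even with envy-freeness.

The next two theorems are in exactly the model of [1], with arbitrary valuations and the strict inequality.

**Theorem 2 (polynomial time).** In time $O(n^5)$ one can find an allocation that satisfies (S) and gives each agent at least a fraction
$$\frac1{n+\lfloor (n-1)/3\rfloor}>\frac{3}{4n}$$
of her value for the cake. Thus democratic ownership is always compatible with $3/4$-proportionality.

**Theorem 3 (positivity is needed in Theorem 1(a)).** There is an instance with 12 agents and piecewise-constant densities in which, for every $r>24/25$, no $r$-proportional allocation has democratic ownership.

The protocols in Theorem 1 use exhaustive search, so their bounds count queries and not running time. For arbitrary valuations with the strict inequality, the exact constant in $[3/4,\,24/25]$ remains open. We do not treat the two-dimensional problems of [1].

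**Ideas used from elsewhere.** Comparing an envy-free division with another allocation by counting overlaps is an idea from the study of the price of fairness [2, 3]. Enlarging the old intervals to cells and counting the agents in each cell comes from [1]. The algorithm for Theorem 2 builds on the method of markers, usually attributed to W. F. Lucas (see [8]).

## 2. Envy-free partitions preserve ownership

A *cut vector* is a point $c$ with $0\le c_1\le\dots\le c_{n-1}\le1$. Its pieces are $[c_{h-1},c_h]$ for $1\le h\le n$, where $c_0=0$ and $c_n=1$. We use the following standard theorem.

**Division theorem** (Stromquist [4], Woodall [5]; see also Su [6]). *Let $A_{ih}$, for $1\le i,h\le n$, be closed sets of cut vectors. Suppose that, for each $i$, the sets $A_{i1},\dots,A_{in}$ cover all cut vectors, and that piece $h$ has positive length at every point of $A_{ih}$. Then there are a cut vector $c$ and a permutation $\pi$ with $c\in A_{i,\pi(i)}$ for all $i$.*

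In particular, the cake has a partition into $n$ intervals that is *envy-free*, meaning $V_i(X_i)\ge V_i(X_j)$ for all $i,j$. Such a partition is proportional.

Let $k_i(c)$ be the number of cuts in the interior of $Z_i$, counted with multiplicity. Then
$$\sum_i k_i(c)\le n-1.\tag{1}$$

**Lemma 4.** Every envy-free partition into intervals satisfies (W). If the valuations are positive, it also satisfies (S).

*Proof.* The cuts divide $Z_i$ into $k_i(c)+1$ parts. Each part lies in one piece, so it is worth at most $V_i(X_i)$ to agent $i$. Hence $\rho_i\le k_i(c)+1$, and (1) gives (W).

Now let the valuations be positive. We may ignore old intervals of length zero. If $Z_i$ has endpoints $\alpha<\beta$, let $m_i$ count the points $c_1,\dots,c_n$ in $(\alpha,\beta]$. Then $\sum m_i\le n$.

If $\rho_i<k_i(c)+1$, then $\lfloor\rho_i\rfloor\le k_i(c)\le m_i$. Otherwise every part of $Z_i$ is worth exactly $V_i(X_i)$. The piece containing the last part must then end at $\beta$: if it extended further, agent $i$ would value it above $V_i(X_i)$. So $m_i\ge k_i(c)+1=\rho_i$. In both cases $\lfloor\rho_i\rfloor\le m_i$, which gives (S). ∎

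This proves the existence statements in Theorem 1(a) and (b).

*Proof of Theorem 1(c).* Take the cake $[0,n]$. Put $s_0=0$, $s_i=k_1+\dots+k_i$, and
$$Z_i=\Big[s_{i-1}+\tfrac{i}{n+2},\ s_i+\tfrac{i+1}{n+2}\Big].$$
This interval meets exactly $k_i+1$ of the unit intervals $[t-1,t]$, each in positive length. Give agent $i$ a positive density that assigns value 1 to every unit interval and is concentrated enough that $V_i(Z_i)>k_i+1-\varepsilon$.

In a proportional allocation, induction from the left shows that the $t$-th piece ends at or after $t$. Induction from the right shows that it starts at or before $t-1$. So the pieces are the unit intervals, and every agent gets exactly 1. ∎

As a by-product, the *Nash price of proportionality* for intervals is exactly $2^{1-1/n}$. This is the worst-case factor lost in the geometric mean of the agents' values by requiring proportionality. Indeed, (W) and the inequality $k+1\le2^k$ give $\prod\rho_i\le2^{n-1}$ for every old allocation. This matches the lower bound in [1, Appendix A] and sharpens the upper bound 2 that follows from [3].

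## 3. Full proportionality with polynomially many queries

Connected envy-free partitions cannot in general be found by finite protocols [7], so the query bounds need another argument. Normalize $V_i([0,1])=n$, and put
$$a_i=V_i(Z_i),\qquad \theta_i(k)=\max\Big(1,\frac{a_i}{k+1}\Big).$$
An interval is *known to $i$* if the protocol has learned $V_i([0,x])$ at both of its endpoints $x$.

A *certificate* consists of integers $k_i\ge0$ with $\sum k_i\le n-1$, together with an allocation $(Y_i)$ in which $Y_i$ is known to $i$ and $V_i(Y_i)\ge\theta_i(k_i)$. Such an allocation is proportional and satisfies (W). All certificates can be listed without further queries.

### Proof of the query bound in Theorem 1(b)

Each agent $i$ divides the cake into $n$ *unit segments* of value 1. For every integer $1\le K<a_i$, she also divides $Z_i$ into $K$ *$K$-segments* of value $a_i/K$. All segments are closed.

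If $a_i>1$, choose $\delta_i>0$ such that
$$a_i/K-2\delta_i\ge\theta_i(K)\qquad\text{for all integers }1\le K<a_i .$$
Agent $i$ marks a closed interval $Z_i^-$ obtained by removing value $\delta_i$ from each end of $Z_i$. The *core* of a $K$-segment $S$ is $S\cap Z_i^-$, and it is worth at least $\theta_i(K)$. If $a_i\le1$, put $Z_i^-=\emptyset$.

This takes $O(n^3)$ queries. It remains to show that a certificate exists.

Let $A_{ih}$ consist of the cut vectors that satisfy at least one of the following conditions.

1. Piece $h$ contains a unit segment of $i$, and at least $a_i-1$ cuts lie in $Z_i^-$.
2. Piece $h$ contains the core of some $K$-segment $S$ of $i$, and at least $K-1$ cuts lie in $Z_i^-\setminus\operatorname{int}S$.

These sets are closed, and piece $h$ has positive length on $A_{ih}$.

To check that they cover, let $q$ be the number of cuts in $\operatorname{int}Z_i^-$. Some unit segment has no cut in its interior, so if $q\ge a_i-1$, condition 1 holds for some $h$. Otherwise take $K=q+1<a_i$. One of the $K$ cores has no cut in its interior, so condition 2 holds for some $h$.

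The division theorem now gives a cut vector $c$ and an assignment of its pieces. We choose $Y_i$ inside the piece of agent $i$ as follows.

- Under condition 1, $\theta_i(k_i(c))=1$. Take the unit segment.
- Under condition 2, if the piece contains $S$, take $S$. Its value is $\theta_i(K-1)\ge\theta_i(k_i(c))$.
- Under condition 2, if the piece does not contain $S$, then one of its endpoints lies in $\operatorname{int}S$. This is one more cut in the interior of $Z_i$, so $k_i(c)\ge K$. Take the core.

In every case $V_i(Y_i)\ge\theta_i(k_i(c))$. By (1), this is a certificate. ∎

### Proof of the query bound in Theorem 1(a)

Make the queries above. Let $M$ consist of $0$, $1$, and the endpoints of all segments and cores. Evaluate $V_i([0,x])$ for every $i$ and every $x\in M$.

Choose $\eta_i>0$ such that $2\eta_i$ is less than every positive number of the form $V_i([x,y])-\theta_i(k)$, where $x,y\in M$ and $0\le k<n$. Ask agent $i$ to mark the points at value $\eta_i$ to the left and right of each point of $M$, where they exist. The total is $O(n^4)$ queries.

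Call a certificate *slack* if one of its value inequalities is strict, or if its intervals leave a positive length of cake uncovered.

**Claim.** There is a slack certificate, or an envy-free partition with all cuts in $M$.

Let $B_i$ be the finite set of cut vectors $b$, with all cuts in $M$, at which some piece $h_i(b)$ is worth more than $\theta_i(k_i(b))$ to agent $i$. Trimming value $\eta_i$ from both ends of that piece leaves a known interval $J_{ib}$ that is still worth more than $\theta_i(k_i(b))$.

Choose a relatively open neighbourhood $U_{ib}$ of $b$ such that, throughout its closure, piece $h_i(b)$ contains $J_{ib}$ and $k_i(\cdot)\ge k_i(b)$. This is possible because $J_{ib}$ lies in the interior of the piece, and $k_i$ counts cuts in an open interval. Define
$$A'_{ih}=\Big(A_{ih}\setminus\bigcup_{b\in B_i}U_{ib}\Big)\ \cup\bigcup_{b\in B_i:\ h_i(b)=h}\overline{U_{ib}}.$$

The division theorem applies to these sets. It gives a cut vector $c$ and a certificate with $k_i=k_i(c)$. Here agent $i$ uses an interval $J_{ib}$ if $c$ lies in the second part of her set $A'_{i,\pi(i)}$, and chooses $Y_i$ as before otherwise.

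Suppose this certificate is not slack. Then no agent uses an interval $J_{ib}$, and the $Y_i$ are exactly the pieces of $c$. Hence all cuts lie in $M$, and $c\notin B_i$ for every $i$. So agent $i$ values every piece at most $\theta_i(k_i(c))=V_i(Y_i)$, and the partition is envy-free. This proves the claim.

The protocol finds one of the two objects by exhaustive search. An envy-free partition satisfies (S) by Lemma 4.

Given a slack certificate, enlarge its intervals to a partition of the cake. By positivity, some agent $i$ now has a strict surplus over $\theta_i(k_i)$. An agent with a surplus can give a neighbour a sliver worth one third of that surplus, after which both have a surplus. Passing slivers outwards takes $O(n)$ queries and gives every agent a surplus. Then $\rho_i<k_i+1$ for all $i$, which implies (S). ∎

## 4. A polynomial-time algorithm: proof of Theorem 2

We use the classical fact that an interval worth at least $q$ to each of $q$ agents can be divided in time $O(q^2)$ into subintervals worth at least 1 to their recipients [9].

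### 4.1 Setup

Put $L=n+\lfloor(n-1)/3\rfloor$ and normalize $V_i([0,1])=L$. We must give every agent value at least 1. Each agent makes marks
$$0=x_i(0)<x_i(1)<\dots<x_i(L)\le1,\qquad V_i([0,x_i(h)])=h.$$
Set $x_i(h)=\infty$ for $h>L$.

Call agent $j$ an *owner* if $V_j(Z_j)\ge2$. All other agents will have loss ratio below 2, so they do not contribute to (S). If there are no owners, output any proportional allocation. Otherwise enlarge the owners' old intervals to a partition of $(0,1]$ into *cells* $C_j$, each of the form $(\alpha,\beta]$. Put
$$b_j=V_j(C_j),\qquad f_j=\lfloor b_j\rfloor\ge2.$$

The idea is to pay for each term $\lfloor\rho_j\rfloor$ with new pieces that end in the owner's cell. If $f_j$ pieces can be set aside for this purpose, the owner can be treated like any other agent.

Formally, the algorithm maintains a set of *released* cells, initially empty. A *run* is a maximal union of consecutive released cells. Each run $R$ has exactly $\sum_{C_j\subseteq R}f_j$ *reservations*. A reservation consists of an agent and an interval in $R$ that she values at least 1. The reserved intervals are disjoint, their agents are distinct, and none of these agents owns an unreleased cell.

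The algorithm repeatedly sweeps the cake from left to right. To *restart* means to discard the pieces handed out and begin a new sweep, keeping the released cells and the reservations. The first completed sweep is the output.

### 4.2 One sweep

The *pool* $P$ initially consists of the agents who neither hold a reservation nor own an unreleased cell. The sweep keeps a position $p$ and an index $h$, both initially 0. Write
$$\mu=\min_{i\in P}x_i(h+1),$$
with $\min\emptyset=\infty$ and ties broken by agent number. We maintain the invariant
$$x_i(h)\ge p\qquad\text{for all }i\in P.\tag{2}$$
Two operations preserve it.

- **Serve** (when $\mu<\infty$). Give $(p,\mu]$ to the minimizing agent, move $p$ to the right end of this piece, remove her from $P$, and increase $h$ by 1. By (2), she gets value at least 1.
- **Insert** an agent outside the pool at a point $e$ with $p<e\le\mu$. Give her $(p,e]$, set $p=e$, and increase $h$ by 1.

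The *blocks* are the runs and the unreleased cells. We process them from left to right. Each block $(\alpha,\beta]$ will start with $p\le\alpha<\mu$ and end with $p\le\beta<\mu$.

**Processing a run $(\alpha,\beta]$.**

1. If $p<\alpha$, set $p=\alpha$ and increase $h$ by 1. Call this a *skip*. It preserves (2) because $\mu>\alpha$.
2. Take the reservations from left to right, and let $e$ be the right endpoint of the current one. If $e\le\mu$, insert its agent at $e$; her piece contains her reserved interval. If $\mu<e$, replace this reservation by the minimizing pool agent with the interval $(p,\mu]$, and restart.
3. Serve while $\mu\le\beta$.

A replacement interval lies in the run, after the preceding reservation and before the next one. So the reservations remain valid.

**Processing an unreleased cell $C_j=(\alpha,\beta]$.** Let $h_0$ be the current index. On a copy of the current state, run a *trial*: serve while $\mu\le\beta$. Suppose the trial serves agents $y_1,\dots,y_k$, with right endpoints
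$$\alpha<c_1<\dots<c_k\le\beta,$$
where possibly $k=0$. Put $c_0=\alpha$, $c_{k+1}=\beta$, and $w_t=V_j((c_{t-1},c_t])$.

For $1\le t\le k+1$ with $w_t>0$, to *seat $j$ at $t$* means: serve $t-1$ times, insert $j$ at $c_t$, and then serve while $\mu\le\beta$.

**Lemma 5.** Seating $j$ at $t$ gives her value at least $w_t$, and produces at least $\max(k,t)$ pieces that end in $C_j$.

*Proof.* Only the count for $t\le k$ needs proof. After the insertion, the index equals that of the trial after $t$ steps, and the pool contains the trial's pool. If one pool contains another and each serves its minimizer at the same index, then the containment persists, and the larger pool makes a cut that is no later. So the next $k-t$ cuts are at most $c_{k}\le\beta$. ∎

Apply the first of the following rules whose condition holds.

**Rule A: $k<f_j$.** If some $t\le k$ has $w_t>b_j/(k+1)$, seat $j$ at that $t$. Otherwise $w_{k+1}\ge b_j/(k+1)$, and we seat $j$ at $k+1$. Either way, she gets at least $b_j/(k+1)\ge1$.

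**Rule B: $k>f_j$, or $p=\alpha$, or the preceding cell is released.** Release $C_j$, make the last $f_j$ trial pieces into reservations, and restart.

These pieces lie in $C_j$, except that the first may begin in an immediately preceding run. In that case it begins to the right of all that run's reservations. So the new reservations are valid.

In the remaining rules, $k=f_j$, $p<\alpha$, and the preceding cell is unreleased.

**Rule C: $w_t\ge1$ for some $t\le k$.** Seat $j$ at that $t$.

**Rule D: $x_{y_s}(h_0+k+1)\le\beta$ for all $s\le k$.** Since also $x_{y_s}(h_0+1)>\alpha$, each $y_s$ values $C_j$ at least $k$. Divide $C_j$ proportionally among $y_1,\dots,y_k$. Release $C_j$ with these $f_j$ reservations, and restart.

**Rule E: otherwise.** Let $s$ be the largest index with $x_{y_s}(h_0+k+1)>\beta$. Serve $s-1$ times. Divide $I=(c_{s-1},\beta]$ proportionally among the $k-s+1$ agents $j,y_{s+1},\dots,y_k$, and remove $y_{s+1},\dots,y_k$ from the pool. Set $p=\beta$ and $h=h_0+k+1$.

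We check that Rule E is valid. Owner $j$ values $I$ at least $k-s+1$, because $b_j\ge k$ and each of $w_1,\dots,w_{s-1}$ is below 1. Each $y_t$ with $t>s$ also values $I$ at least $k-s+1$, because
$$x_{y_t}(h_0+s)\ge c_s\quad\text{and}\quad x_{y_t}(h_0+k+1)\le\beta.$$
So every recipient gets at least 1.

The remaining pool consists of $y_s$ and the agents not served in the trial. All of them have $x_i(h_0+k+1)>\beta$, so (2) holds and $\mu>\beta$. Rule E hands out $k$ pieces and increases the index by $k+1$. We count the extra increase as a *skip* too.

### 4.3 A completed sweep serves everyone

The index $h$ equals the number of pieces handed out plus the number of skips. Each block skips at most once.

A block that skips hands out at least two pieces. It starts with $p<\alpha$, so it has a preceding block. That block is an unreleased cell, either by maximality of runs or because Rule B did not apply. The preceding cell handed out at least one piece, to its owner. It did not skip, because Rule E ends with $p$ at the right end of the cell.

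Thus the skipping blocks and their predecessors form disjoint pairs, each containing at least three pieces. The number of skips is therefore at most one third of the number of pieces.

Suppose an agent remains in the pool at the end. Then at most $n-1$ pieces were handed out, so
$$h\le n-1+\lfloor(n-1)/3\rfloor=L-1.$$
Her mark $x_i(h+1)$ is then at most 1, which contradicts the final condition $\mu>1$. So the pool is empty. Every agent outside the initial pool received a piece in her block. Hence everyone gets value at least 1.

### 4.4 Ownership

Let $N_j$ be the number of output pieces that end in $C_j$, so that $\sum_jN_j=n$.

- Under Rule A, Lemma 5 leaves two cases. Either $N_j\ge k$ and $V_j(X_j)>b_j/(k+1)$, or $N_j\ge k+1$ and $V_j(X_j)\ge b_j/(k+1)$. In both cases $\rho_j<N_j+1$, so $\lfloor\rho_j\rfloor\le N_j$.
- Under Rules C and E, $\lfloor\rho_j\rfloor\le f_j=k\le N_j$.
- In a run $R$, every reservation yields a piece that ends in $R$. Hence
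$$\sum_{C_j\subseteq R}\lfloor\rho_j\rfloor\le\sum_{C_j\subseteq R}f_j\le\sum_{C_j\subseteq R}N_j.$$

Summing over the blocks gives (S).

### 4.5 Running time

There are at most $n$ releases. Reservations are replaced but never deleted, and their agents are distinct, so at most $n$ are created by releases. Each replacement strictly lowers the right endpoint of a reservation, to one of the $nL$ marks. So there are $O(n^3)$ sweeps.

A serve or an insertion takes time $O(n)$. A trial of length $k$ either causes a restart or is followed by at least $k$ actual pieces. Each sweep, including its proportional divisions, therefore takes time $O(n^2)$. The total is $O(n^5)$, counting queries and arithmetic operations at unit cost. ∎

## 5. An obstruction: proof of Theorem 3

### 5.1 The instance

The cake is $[-1,13]$. Write $t\langle\delta\rangle=t+\delta/1000$, and call $\delta$ the *offset*. A *mass $m$ at $x$* is value $m$ spread uniformly over the interval of length $1/10000$ centred at $x$.

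There are twelve agents, each with a *rank*:

| Rank | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|---|---|---|
| Agents | $D^-,G^-$ | $P_{-2}$ | $H^-,P_{-1}$ | $D^0,P_0$ | $H^+,P_1$ | $P_2$ | $D^+,G^+$ |

An agent of rank $q$ has thirteen *sites*, numbered $0,\dots,12$, and values nothing else. Site $t$ is a mass 2 at $t\langle10q\rangle$, with the following changes.

| Agent | Changes | Old interval: hull of sites |
|---|---|---|
| $D^-$ | Site 1 is split into masses 1 at $1\langle-31\rangle$ and $1\langle-29\rangle$. Site 2 is at $2\langle-31\rangle$. | $0,1,2$ |
| $G^-$ | Site 1 has mass 1. Sites 3 and 4 are at $2.7$ and $3.4$. | $2,3,4$ |
| $D^0$ | Site 6 is split into masses 1 at $6\langle-1\rangle$ and $6\langle1\rangle$. Sites 5 and 7 are at $5\langle2\rangle$ and $7\langle-2\rangle$. | $5,6,7$ |
| $H^-$ | Site 4 has mass 1. Sites 7, 8 and 9 are at $7\langle-1\rangle$, $7.7$ and $8.4$. | $7,8,9$ |

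A split site counts as one site. The valuations and old intervals of $D^+,G^+,H^+$ are the images of those of $D^-,G^-,H^-$ under $x\mapsto12-x$. The five agents $P_q$ own nothing.

The seven old intervals are disjoint, and occur in the order $D^-,G^-,H^+,D^0,H^-,G^+,D^+$. Each is worth 6 to its owner.

Fix an $r$-proportional allocation with $r>24/25$. We show that all seven owners get at most 3.

Each agent values the cake at 25 or 26, so she receives more than 2. Her piece therefore contains a *gap*: the open interval between two of her consecutive sites. Choose one such gap for each agent. The twelve chosen gaps are disjoint.

### 5.2 There is one gap in each slot

A gap is *ordinary in slot $t$* if its ends are within $0.04$ of $t-1$ and $t$. The only other gaps are the following and their mirror images, written using the centres of the sites:
$$G^-:\quad(2\langle-30\rangle,\,2.7),\quad(2.7,\,3.4),\quad(3.4,\,5\langle-30\rangle);$$
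$$H^+:\quad(2\langle10\rangle,\,3.6),\quad(3.6,\,4.3),\quad(4.3,\,5\langle1\rangle).$$
Call the first gap of $G^-$ her *home gap*, in slot 3. Call the last gap of $H^+$ her home gap, in slot 5. By reflection, $H^-$ and $G^+$ have home gaps in slots 8 and 10. Call the remaining exceptional gaps *bad*. Any two gaps in the same slot overlap.

Consider the zone of slots 3–5. If no bad gap is chosen there, the zone holds at most three chosen gaps.

If a bad gap is chosen there, the zone holds at most two. Indeed, a bad gap excludes ordinary gaps from slot 4 and from one of slots 3 and 5. Three gaps would therefore have to consist of a gap of $G^-$, a gap of $H^+$, and one ordinary gap.

- If the ordinary gap is in slot 3, then $G^-$ must use her third listed gap, which overlaps all three listed gaps of $H^+$.
- If it is in slot 5, then $H^+$ must use her first listed gap, which overlaps all three listed gaps of $G^-$.

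The same holds for slots 8–10. The other six slots hold at most one gap each. Since twelve gaps are chosen, none is bad and every slot holds exactly one.

### 5.3 Nobody uses a home gap

For an end of a gap near an integer, define its *level* as the offset of the adjoining mass, divided by 10 and rounded to the nearest integer. By disjointness, the level cannot decrease from the right end of one chosen gap to the left end of the next, whenever both levels are defined.

Both ends of an ordinary gap have level equal to the agent's rank, with two exceptions. The gap of $H^-$ in slot 7 goes from level $-1$ to $0$, and the gap of $H^+$ in slot 6 goes from level $0$ to $1$. So levels never decrease along consecutive ordinary gaps.

- If $G^-$ uses her home gap, its left end has level $-3$. Slots 1 and 2 then need two other agents of rank $-3$, but there is only one. By symmetry, $G^+$ does not use her home gap either.
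- If both $H^+$ and $H^-$ use their home gaps, all levels in slots 6 and 7 are 0. So these slots belong to $D^0$ and $P_0$. But the gap of $P_0$ in slot 6 overlaps the home gap of $H^+$, and her gap in slot 7 overlaps the home gap of $H^-$.
- If only $H^+$ uses her home gap, slots 6–12 hold ordinary gaps with all levels nonnegative. They need seven other agents of nonnegative rank, but there are only six. The case of $H^-$ alone is symmetric.

### 5.4 Every owner loses at least half

All chosen gaps are ordinary, so the agents appear in nondecreasing order of rank. In particular, slots 1–2 belong to $D^-$ and $G^-$, slots 4–5 to $H^-$ and $P_{-1}$, and slots 6–7 to $D^0$ and $P_0$. Each piece is confined by the gaps in the neighbouring slots, so it meets only the two sites of its agent that bound her chosen gap.

For $G^-$ and $H^-$, one of these two sites has mass 1. So each gets at most 3.

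For $D^-$, one of the two sites is split, and site 1 of $G^-$ lies strictly between its halves. Whichever of slots 1 and 2 she holds, the farther half lies in the gap of $G^-$. So she gets at most 3. The same argument applies to $D^0$, with $P_0$ in place of $G^-$. Reflection gives the same bound for $D^+$, $G^+$ and $H^+$.

Thus seven of the twelve agents have $\rho_i\ge2$. Democratic ownership with $d=6$ requires six agents with $\rho_i<2$, so it fails. ∎
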